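# Static Neutron Stars of Inflationary Attractor Scalar-tensor Theories: Rigorous Bounds on the Deviation from General Relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static neutron stars in the induced, quadratic and related inflationary attractor theories, for which numerical work has reported maximum masses about ten percent above those of General Relativity. We prove that in any scalar-tensor theory with a nonnegative potential, the mass and radius of a star differ from those of a rescaled general relativistic star by at most an explicit multiple of the variation of the conformal factor inside the star. The bound is nonperturbative, covers stable and unstable branches, and holds for every monotone equation of state, including those with phase transitions. For the attractors it becomes a two-sided bound of order $1/V_s$, where $V_s$ is the height of the inflationary potential. With the Planck normalization, the two mass-radius curves agree to better than one part in $10^{52}$, which excludes the reported mass increase. We also obtain the exact leading correction, and show that the order $1/V_s$ is optimal.

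## Introduction

Inflationary attractors are non-minimally coupled scalar theories whose cosmological predictions are largely independent of the coupling function [1]. The height of their potential is fixed by the amplitude of the primordial perturbations, so their predictions for neutron stars contain no adjustable scale.

Oikonomou [2] integrated the Tolman-Oppenheimer-Volkoff (TOV) equations for the induced and quadratic attractors with three equations of state. He reported nearly identical $M-R$ graphs for the two models, maximum masses above those of General Relativity (GR), and agreement with the radius constraints [3] for the SLy equation of state only. Odintsov and Oikonomou [4] extended this to nine equations of state and further attractors. They reported masses above $2.5M_\odot$ for MPA1, and suggested that neutron stars may discriminate between attractors.

There is also a well-known expectation that a heavy scalar follows the minimum of its effective potential and decouples [5]. It is supported by formal expansions in $R^2$ gravity [6], by matched asymptotics for stars of uniform density [7], and by numerical work on $R^2$ gravity and Higgs inflation [8]. For the Cauchy problem, the GR limit of $f(R)$ gravity was studied rigorously in Ref. [9]. None of these works bounds the error in the mass and radius of a star at a given value of the parameters. The limit is singular, direct integration would have to resolve a Compton length of about $10^{-29}\,$m, and an expansion about GR cannot exclude other branches of solutions.

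In this work we prove such a bound, with explicit constants, for all branches. As far as we know it is the first of its kind. The main new ingredient is a stability estimate for the TOV equations in which the whole effect of the scalar field is controlled by one number, an excess of central pressure. We borrow the enthalpy form of the TOV equations from Lindblom [10], a monotone quantity from no-hair proofs [11], Alekseev's variation of constants formula [12], and standard existence techniques for fluid balls [13]. All results are analytic.

## I. The Attractor Models and their Inflationary Normalization

We set $G=c=1$ and consider the Einstein frame action

$$
\mathcal S=\int d^4x\sqrt{-g}\left[\frac{\mathcal R-2(\partial\varphi)^2}{16\pi}-V(\varphi)\right]+S_m(A^2g_{\mu\nu},\psi_m). \tag{1}
$$

Here $A>0$ and $V\ge0$ are smooth on an open interval $I\ni0$, with $A(0)=1$ and $V(0)=0$. We write $a=\ln A$ and $\Omega=A^{-2}$.

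The attractors of Ref. [1] have the Jordan frame potential $V_s(\Omega-1)^2$, with $V_s=\lambda M_p^4/\xi^2$ and $\xi$ the non-minimal coupling. Hence

$$
V=V_s\left(1-\Omega^{-1}\right)^2 . \tag{2}
$$

By an *attractor model* we mean Eq. (2) with any function $\Omega(\varphi)$ such that $\Omega_\varphi\neq0$ for $\varphi\ne0$. If $\Omega_\varphi(0)\neq0$, we also require the range of $\Omega$ to contain $[0.99,1.01]$.

The induced attractor is $\Omega=e^{2\varphi/\sqrt3}$, which is the Starobinsky model. The quadratic attractor is the weak coupling limit, in which $\Omega$ is nearly linear. The family also contains all intermediate couplings, the universal attractors with a monomial coupling, and Higgs inflation with the electroweak scale neglected.

The normalization used in Ref. [2] for the induced attractor is

$$
V_s=9.6\times10^{-11}M_p^4\simeq3.4\times10^{63}\,{\rm GeV}^4 . \tag{3}
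$$

For the quadratic attractor, the values $\lambda\sim1$ and $\xi\sim10^{-2}$ used there give the larger value $V_s\sim10^4M_p^4$.

## II. Neutron Stars with Inflationary Attractors

We describe the matter by its Jordan frame energy density $\epsilon$ and pressure $p$, as functions of the enthalpy $h=\int_0^p dp/(\epsilon+p)$. An *equation of state* is a finite, nondecreasing function $\epsilon(h)$ that vanishes for $h\le0$ and is positive for $h>0$. The pressure solves $dp/dh=\epsilon+p$ and vanishes for $h\le0$.

Jumps of $\epsilon$ are allowed. We take $\epsilon(h)$ left-continuous, but let the density in a star take any value between the one-sided limits. We write $T=\epsilon-3p$.

The metric is

$$
ds^2=-e^{2\nu}dt^2+\frac{dr^2}{N}+r^2(d\vartheta^2+\sin^2\vartheta\, d\phi^2),\qquad N=1-\frac{2m}{r},\qquad \nu(0)=0 .
$$

The total energy density and radial pressure are

$$
E=A^4\epsilon+V+K,\qquad P=A^4p-V+K,\qquad K=\frac{N\varphi'^2}{8\pi},
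$$

and the TOV equations read

$$
m'=4\pi r^2E,\qquad \nu'=\frac{m+4\pi r^3P}{r^2N},\qquad h+\nu+a=H={\rm const}, \tag{4}
$$

$$
\Box\varphi\equiv\frac{\sqrt N}{r^2e^\nu}\left(r^2e^\nu\sqrt N\,\varphi'\right)'=4\pi\left(V_\varphi+a_\varphi A^4T\right). \tag{5}
$$

A *star* is a solution with the following properties:

- $m,\nu,\varphi,\varphi'$ are locally Lipschitz, $N>0$, and $m(0)=\varphi'(0)=0$.
- The central enthalpy $h_c$ is positive, $h(R_s)=0$ at a finite radius $R_s$, and there is no fluid for $r>R_s$.
- $\varphi\to0$ and $m\to M<\infty$ as $r\to\infty$.

The subscript $c$ denotes central values. The Jordan frame radius is $R=A(R_s)R_s$. In the attractor models $M$ is the ADM mass in both frames, because $A-1$ decays exponentially if $\Omega_\varphi(0)\ne0$ and is $O(r^{-2})$ otherwise.

### A. Statement of the Results

The first theorem holds for every theory of the form (1).

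**Theorem 1.** *Consider a star with $M\le R_s$ and $a_-\le a\le a_+$ on $[0,R_s]$. Put $\omega=a_+-a_-$ and*

$$
\sigma=8\pi\,\omega\,e^{8(h_c+\omega)}A_c^4(\epsilon_c+4p_c)\frac{R_s^4}{M^2},\qquad \epsilon_c=\epsilon(h_c).
$$

*If $\sigma\le1/10$, then $\omega\le\sigma/9$, and there is a GR star with the same equation of state and central enthalpy $h_0\in[h_c-\omega,h_c]$ whose mass $M_0$ and radius $R_0$ satisfy*

$$
\left|\ln\frac{M}{M_0}+2a_-\right|\le\frac52\sigma,\qquad\left|\ln\frac{R_s}{R_0}+2a_-\right|\le\sigma .
$$

For the attractors, fix an upper limit $h_*>0$ on the enthalpy and define

$$
\varrho=\epsilon(h_*)+4p(h_*),\qquad\eta=\frac{\varrho}{V_s},\qquad\chi(M,R)=e^{8h_*}\frac{\varrho^2R^4}{V_sM^2}. \tag{6}
$$

**Theorem 2.** *Consider any attractor model and any equation of state, with $\eta\le1/100$.*

*(a) For every star with $h<h_*$, $2M\le R$ and $\chi=\chi(M,R)\le1/100$, there is a GR star with the same equation of state and central enthalpy below $h_*$ such that*

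$$
\left|\ln\frac M{M_0}\right|\le25\chi,\qquad\left|\ln\frac R{R_0}\right|\le25\chi . \tag{7}
$$

*(b) Conversely, for every GR star with central enthalpy $h_0<h_*-\eta/3$ and $\chi=\chi(M_0,R_0)\le1/100$, the attractor model has a star with $h<h_*$ that satisfies (7).*

To state the leading correction, we integrate out the scalar field and define

$$
p_{\rm eff}(\zeta)=\max_{|a|\le\eta/6}\left[e^{4a}p(\zeta-a)-V_s(1-e^{2a})^2\right]. \tag{8}
$$

We show below that this is an equation of state, with $\zeta$ equal to the enthalpy up to a constant. Wherever $\epsilon$ is continuous it equals $p+T^2/(16V_s)+o(1/V_s)$, which is the familiar contact interaction mediated by a heavy scalar.

**Theorem 3.** *Fix an attractor function $\Omega$ with $\Omega_\varphi(0)\ne0$ and an equation of state. Let $H\in(0,h_*)$ be a continuity point of $\epsilon$ for which the GR star of central enthalpy $H$ has finite radius. Let $V_s\to\infty$ along any family of stars with $h<h_*$ and $h_c+a_c=H$. Then*

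$$
M=M_{\rm eff}+o(V_s^{-1}),\qquad R_s=R_{\rm eff}+o(V_s^{-1}),\qquad a(R_s)=-\frac{\epsilon(0^+)}{16V_s}+o(V_s^{-1}),
$$

*where $M_{\rm eff}$ and $R_{\rm eff}$ belong to the GR star with pressure $p_{\rm eff}$ and central value $\zeta=H$. In particular, the leading correction is independent of $\Omega$.*

### B. Two A Priori Estimates

A dot denotes $d/d\nu$.

**Lemma 1.** *Every star has $P\ge0$, $\nu'>0$ for $r>0$, and $\dot P\le-(E+P)$. Moreover,*

$$
0\le M-m(R_s)\le4\pi R_s^3P(R_s). \tag{9}
$$

*Proof.* Equations (4) and (5) give

$$
P'=-(E+P)\nu'-\frac{4K}{r},\qquad E+P=A^4(\epsilon+p)+2K\ge0 . \tag{10}
$$

The function $\Gamma=e^\nu/\sqrt N$ obeys $(\ln\Gamma)'=4\pi r(E+P)/N$. Therefore

$$
(\Gamma P)'=-\Gamma\left[\frac{(E+P)m}{r^2N}+\frac{4K}r\right]\le0 . \tag{11}
$$

Outside the fluid $|P|\le E$, and $r^2E$ is integrable. So $\Gamma$ is bounded and $P\to0$ along a sequence of radii, and (11) forces $P\geq0$. Since $m>0$ for $r>0$, we get $\nu'>0$, and (10) gives the bound on $\dot P$.

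Finally, outside the fluid

$$
(r^3P)'=-r^2(K+3V+2rK\nu')\le-r^2E. \tag{12}
$$

Integrating and using $P\ge0$ gives (9). ∎

**Lemma 2.** *In an attractor model with $\eta\le1/100$, every star with $h<h_*$ has $|\Omega-1|\le\eta/4$, and hence $|a|\le\eta/6$.*

*Proof.* With $\psi=4V_s(\Omega-1)$, Eq. (5) becomes

$$
\Box\varphi=2\pi\Omega_\varphi\Omega^{-3}(\psi-T),\qquad|T|<\varrho . \tag{13}
$$

Suppose that $\sup\psi>\varrho$. Since $\psi\to0$ at infinity, the supremum is attained at some radius. There $\varphi\ne0$, so $\Omega_\varphi\neq0$ and $\varphi'=0$. Nearby $\Omega_\varphi\Box\varphi>0$, and integrating outwards gives $\Omega_\varphi\varphi'>0$. So $\psi$ increases, which is a contradiction. The same argument excludes $\inf\psi<-\varrho$. ∎

Lemma 2 assumes no smallness of the field, so it also excludes stars whose core lies on the inflationary plateau.

### C. Stability of the TOV Equations

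We use $\nu$ as the independent variable, and introduce

$$
u=4\pi r^2,\qquad w=\frac m{4\pi r^3},\qquad\Phi=uw^2=\frac{m^2}{4\pi r^4}.
$$

Then $z=(u,w)$ solves

$$
\dot u=\frac{2(1-2uw)}{w+P},\qquad\dot w=(E-3w)\frac{\dot u}{2u}. \tag{14}
$$

We call a solution *regular* if $2uw<1$, and if $u\to0$ and $w$ stays bounded as $\nu\to0$. For a regular solution, $3w$ is the volume average of $E$ inside the radius $r$.

A *reference source* is a pair $(E_0,P_0)$ of functions of $\nu\geq0$ with the following properties. The density $E_0$ is bounded, nonincreasing, and positive for $\nu<h_0$, where $h_0>0$. Both functions vanish for $\nu\ge h_0$, and $\dot P_0=-(E_0+P_0)$.

A reference source has a regular solution $z_0$. To see this, start at $\nu=0$ from $(1/n,E_0(0)/3)$ and let $n\to\infty$. The bounds $E_0(\nu)\le3w\le E_0(0)$ and $\dot u\le6/E_0$ give a convergent subsequence for $\nu<h_0$. Quantities of $z_0$ carry the subscript $0$.

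**Lemma 3.** *Let $z$ be a regular solution of (14) with a bounded source such that*

$$
E\ge E_0,\qquad P\ge P_0,\qquad\dot P\le-(E+P).
$$

*Let $\nu_1\ge h_0$, $\Delta=P(0)-P_0(0)$ and $\beta=2e^{8\nu_1}\Delta$. Suppose that one of $z$ and $z_0$ reaches $\nu_1$ with $\Phi=\Phi_1>\beta$. Then the other also reaches $\nu_1$ at a finite radius. At $\nu_1$ both have $\Phi\ge\Phi_1-\beta$, and*

$$
\left|\ln\frac r{r_0}\right|\le L,\qquad\left|\ln\frac m{m_0}\right|\le3L,\qquad L=\frac{\beta}{2(\Phi_1-\beta)} .
$$

*Proof.* **Step 1: the reference flow.** Call a point *admissible* at $\nu$ if $u,w>0$, $2uw<1$ and $3w\ge E_0(\nu)$. By the averaging property, $z$ and $z_0$ are admissible.

The flow of (14) with the reference source preserves admissibility. Indeed, $m$ does not decrease, the curve $2uw=1$ consists of equilibria, and $E_0$ is nonincreasing. Along this flow $u$ increases and $w$ does not, so the flow can break down only through $u\to\infty$. Since $\Phi<1/(4u)$, a positive lower bound on $\Phi$ at $\nu_1$ bounds $u$ at all earlier values of $\nu$.

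**Step 2: the linearized flow.** Along an admissible reference trajectory, put

$$
W=w+P_0,\qquad\theta=\frac wW,\qquad s=\frac{\dot u}{2u},\qquad b=\frac{3w-E_0}W,\qquad\gamma=-\frac{\dot W}W .
$$

Then $0<\theta\le1$, $s>0$, $0\le b\le3$, and $\gamma=bs+(E_0+P_0)/W\ge bs$. For a variation $\delta z$, let $X=W\delta u$ and $Y=u\,\delta w$. Linearizing (14) gives

$$
\dot X=-(\gamma+4\theta)X-(4+2s)Y,\qquad\dot Y=-sY+b\left[(2\theta+s)X+(2+s)Y\right].
$$

In the combination $|X|+2|Y|$, the terms $\pm2s|Y|$, which are singular at the center, cancel:

$$
\frac{d}{d\nu}\left(|X|+2|Y|\right)\le\left[2bs-\gamma+4\theta(b-1)\right]|X|+\left[2+2b+bs\right]2|Y|\le(\gamma+8)\left(|X|+2|Y|\right).
$$

Thus the norm $\|\delta z\|=W(|X|+2|Y|)$ satisfies

$$
\|\delta z(\nu_1)\|\le e^{8(\nu_1-\tau)}\|\delta z(\tau)\|,\qquad \tau\le\nu_1 . \tag{15}
$$

At $\nu_1$ we have $W=w$, so

$$
\|\delta z(\nu_1)\|=2\Phi\left(|\delta\ln r|+|\delta\ln w|\right)\ge|\delta\Phi| . \tag{16}
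$$

**Step 3: splicing.** Let $F(\tau)$ be the point at $\nu_1$ obtained by following $z$ up to $\tau$ and the reference flow afterwards. Where it is defined, $F$ is locally Lipschitz. By Alekseev's formula, $dF/d\tau$ is almost everywhere the image under the linearized flow of the difference $v$ of the two vector fields at $z(\tau)$.

Write $\delta E=E-E_0\ge0$ and $\delta P=P-P_0\ge0$. Evaluating $\dot u$, $W$ and $b$ on $z$, we find

$$
v=\dot u\left(-\frac{\delta P}W,\ \frac{\delta E+b\,\delta P}{2u}\right),\qquad\|v\|\le W\dot u\,(\delta E+4\delta P)\le2(\delta E+4\delta P). \tag{17}
$$

The last step uses $W\le w+P$. The hypotheses also give $\delta E+\delta P\le-\delta\dot P$, and therefore

$$
e^{-8\tau}(\delta E+4\delta P)\le-\frac d{d\tau}\left(e^{-8\tau}\delta P\right).
$$

By (15) and (17), the curve $F$ has length at most $2e^{8\nu_1}\delta P(0)=\beta$ in the norm (16).

**Step 4: conclusion.** For small $\tau_0$, join $z_0(\tau_0)$ to $z(\tau_0)$ by a straight segment. It is admissible and has length $O(\tau_0)$, because $u=O(\tau_0)$ and $w$ is bounded. Continue this path along $z$ towards $\nu_1$, and carry each of its points to $\nu_1$ by the reference flow.

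The set of points of the path that reach $\nu_1$ is open, and by hypothesis it contains one end of the path. On the component of that end, (16) gives $\Phi\ge\Phi_1-\beta-O(\tau_0)>0$. By Step 1 this bounds $u$, so the component is also closed and $z$ cannot escape to infinite radius before $\nu_1$. Hence the whole path reaches $\nu_1$.

Integrating (16) and letting $\tau_0\to0$ gives $|\ln(r/r_0)|+|\ln(w/w_0)|\le L$. The mass bound follows from $m=4\pi r^3w$. ∎

The case $\Delta=0$ shows that a GR star is determined by its central enthalpy.

### D. Proof of Theorems 1 and 2(a)

We first construct the comparison star. Given $a_-\le a\le a_+$ in the fluid, put

$$
h_0=H-a_+,\qquad E_0=e^{4a_-}\epsilon(h_0-\nu),\qquad P_0=e^{4a_-}p(h_0-\nu). \tag{18}
$$

If $h_0>0$, then $z_0$ is the GR star of central enthalpy $h_0$, with all lengths multiplied by $e^{-2a_-}$. The surface of the actual star lies at $\nu_1=H-a(R_s)\in[h_0,h_0+\omega]$.

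Since $h\ge h_0-\nu$, we have $E\ge E_0$ and $E+P\ge E_0+P_0$. Integrating $\dot P\le-(E+P)$ from $\nu$ to $h_0$ then gives $P\ge P_0$. Moreover $P-P_0$ is nonincreasing, so $P(R_s)\le\Delta$.

Using $P(0)\le A_c^4p_c$ and $h_c-h_0=a_+-a_c$, we obtain

$$
\Delta\le A_c^4\left[(a_+-a_c)(\epsilon_c+p_c)+4(a_c-a_-)p_c\right]\le D\equiv\omega A_c^4(\epsilon_c+4p_c). \tag{19}
$$

Two small corrections remain once Lemma 3 applies. First, Eq. (9) and $m/r<1/2$ give

$$
0\le\ln\frac M{m(R_s)}\le\frac{\Delta}{2\Phi(R_s)}\le \frac L2 .
$$

Second, $z_0$ is the Schwarzschild solution for $\nu\geq h_0$, where $x=m_0/r_0$ obeys $\dot x=-(1-2x)$. Its value $x_1$ at $\nu_1$ therefore lies in $[M_0/R_0-\omega,\ M_0/R_0]$. Together these give

$$
\left|\ln\frac M{M_0}+2a_-\right|\le\frac72L,\qquad\left|\ln\frac{R_s}{R_0}+2a_-\right|\le L+\frac\omega{x_1}. \tag{20}
$$

*Proof of Theorem 1.* Put $\Phi_M=M^2/(4\pi R_s^4)$. Since $\nu_1\le h_c+\omega$, we have $\beta\le\sigma\Phi_M$ and $2D\le\sigma\Phi_M$. Then (9) and $M\le R_s$ give $M-m(R_s)\le\sigma M/2$, so $\Phi_1=\Phi(R_s)\ge(1-\sigma)\Phi_M$.

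We must check that $h_0>0$. Otherwise $P_0=0$, and (19) gives $P(0)\le D$. Integrating $d(m^2)/d\nu\le8\pi r^4E\le-8\pi R_s^4\dot P$ would then give $\Phi_1\le2D\le\sigma\Phi_M$, a contradiction.

Lemma 3 therefore applies, with

$$
L\le\frac{\sigma}{2(1-2\sigma)}\le\frac58\sigma .
$$

Since $x_1=\Phi_0/w_0$ and $3w_0\le A_c^4\epsilon_c$, we also have

$$
\frac{\omega}{x_1}\le\frac D{3\Phi_0}\le\frac\sigma{6(1-2\sigma)}\le\frac5{24}\sigma .
$$

As $x_1<1/2$, this implies $\omega\le\sigma/9$. Substitution in (20) finishes the proof. ∎

*Proof of Theorem 2(a).* By Lemma 2 we may take $a_\pm=\pm\eta/6$, so that $\omega=\eta/3$. Then $M\le R_s$ and $\sigma\le(8\pi/3)e^{4\eta}\chi\le9\chi$, so Theorem 1 applies. The mass error is at most $5\sigma/2+\omega\le24\chi$. The error in the Jordan frame radius is at most $\sigma+3\omega/2\le11\chi$. ∎

### E. Proof of Theorem 2(b)

If $\Omega_\varphi(0)=0$, the GR star with $\varphi\equiv0$ is itself a solution. Otherwise we may assume $\Omega_\varphi>0$. Put $a_\pm=\pm\eta/6$ and $H=h_0+\eta/6$.

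**Step 1: shooting.** Suppose first that $\epsilon(h)$ is locally Lipschitz. Continue it beyond $h_*$ with constant $T$, so that $|T|<\varrho$ for all $h$. For each $\varphi_c\in I$, the usual contraction argument at the center gives a unique regular local solution, which depends continuously on $\varphi_c$.

Let $S_\pm$ be the set of $\varphi_c$ for which, at some radius, $\pm\varphi>0$ and either $P<0$ or $|\psi|>\varrho$. Both sets are open. They are nonempty, since $|\psi(0)|>\varrho$ can be arranged with either sign.

They are also disjoint, because either event fixes the sign of $\varphi$ from then on:

- If $P<0$, it stays negative by (11). Then $V>0$, so $\varphi$ cannot vanish.
- An interval on which $\psi>\varrho$ begins with $\varphi'\ge0$, and (13) makes $\varphi$ increase on it, so the interval never ends. The case $\psi<-\varrho$ is symmetric.

Since $I$ is connected, some $\varphi_c$ lies in neither set. Its solution has $P\ge0$ and $|\psi|\le\varrho$ wherever it exists.

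For this solution $|a|\le\eta/6$, $h_c\ge h_0$ and $h\le h_0+\omega-\nu<h_*$. Also $K\le P(0)+V$, so $E$ is bounded. Wherever $N\le1/2$ we have $\nu'\ge1/(4rN)$, and hence

$$
\left[\ln(rN)\right]'\ge-32\pi r^2E\nu'\ge32\pi r^2P' .
$$

Thus $N$ is bounded below on bounded intervals, and the solution exists for all $r$.

**Step 2: general equations of state.** Apply Step 1 to $\epsilon_n(h)=n\int_{h-1/n}^h\epsilon$. All the bounds above are uniform in $n$. So along a subsequence, $m,\nu,\varphi,\varphi'$ converge locally uniformly. The densities converge weakly to a function lying between the one-sided limits of $\epsilon$. The equations are linear in the density, so the limit is a global solution with $P\ge0$ and $|\psi|\le\varrho$.

**Step 3: finite radius.** We have $\sup\nu\ge h_0$, since otherwise $E$ would have a positive lower bound and $2m$ would exceed $r$. Hence the comparison with (18) and the bound (19) hold as before.

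Put $\Phi_*=M_0^2/(4\pi R_0^4)$. The mean density of the GR star is at most $\varrho$, so $\omega R_0/M_0\le(4\pi/9)\chi\le1.4\chi$. For every $\nu_1\in[h_0,h_0+\omega]$, the reference solution therefore reaches $\nu_1$, and

$$
\Phi_1\ge(1-1.4\chi)^4e^{-2\omega}\Phi_*\ge0.93\,\Phi_*,\qquad\beta\le\frac{8\pi}3e^{2\omega}\chi\,\Phi_*\le8.5\chi\,\Phi_* .
$$

Lemma 3 applies with $L\le6\chi$. It shows that our solution passes $\nu=h_0+\omega$ at a finite radius, and beyond that radius $h<0$. So the fluid has an outer edge $R_s$, with $h(R_s)=0$.

By (12), $r^2(K+V)$ is integrable outside the fluid, so $M<\infty$. By the Cauchy-Schwarz inequality $\varphi'$ is then integrable, and the limit of $\varphi$ must be the zero of $V$. The solution is thus a star. Finally, (20) with $L\le6\chi$, $\omega/x_1\le1.5\chi$ and $\omega\le0.7\chi$ gives (7). ∎

The proof of Theorem 2 uses Eq. (2) only through the inequality $2\Omega^3V_\Omega/(\Omega-1)\ge4V_s$. It therefore covers the truncated quadratic potential $V=V_s(\Omega-1)^2$ of Ref. [2] on the domain $\Omega>1/2$, with $V_s$ replaced by $V_s/8$.

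### F. Proof of Theorem 3 and Optimality

Take the reference source (18) with $a_\pm=\pm\eta/6$. Fix $\nu_1>H$ in the Schwarzschild exterior of the limiting GR star. Lemma 3, applied first to that star, shows that the reference solutions converge to it at $\nu_1$. Since $\Delta=O(1/V_s)$, so do the actual stars. By continuous dependence, the convergence is locally uniform on $(0,\nu_1]$. Section E shows that such families of stars exist.

**Step 1: the effective star.** A pressure function has nondecreasing density $dp/d\zeta-p$ exactly when it is convex in $e^\zeta$. Each function maximized in (8) is convex in $e^\zeta$. So $p_{\rm eff}$ is an equation of state, up to a shift of $\zeta$.

We have $p_{\rm eff}\ge p$. Almost everywhere, its density equals $e^{4a}\epsilon(\zeta-a)+V$ at the maximizing $a$. Hence the effective star also satisfies the hypotheses of Lemma 3, with the same reference source.

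Put $a=-y/(8V_s)$. At a continuity point of $\epsilon$,

$$
V_s\left[e^{4a}p(\zeta-a)-V-p(\zeta)\right]\to\frac{yT}8-\frac{y^2}{16} \tag{21}
$$

uniformly for bounded $y$. The maximum is $T^2/16$, attained at $y=T$.

Near the surface $p(h)=(\epsilon(0^+)+o(1))h$. So the largest zero $\zeta_s$ of $p_{\rm eff}$ satisfies

$$
V_s\zeta_s\to\min_y\left[-\frac y8+\frac{y^2}{16\,\epsilon(0^+)}\right]=-\frac{\epsilon(0^+)}{16},
$$

and the limit is $0$ when $\epsilon(0^+)=0$.

**Step 2: the scalar field.** Let $\ell^{-2}=8\pi V_s\Omega_\varphi(0)^2$ and $\hat\psi=4V_s\Omega_\varphi(0)\varphi$. By Lemma 2, $\hat\psi=\psi+o(1)$ is bounded.

Fix $\nu\in(0,\nu_1]$ such that $\epsilon$ is continuous at $H-\nu$. Let $l$ be the proper radial distance from this point, in units of $\ell$. By (13), subsequences of $\hat\psi$ converge in $C^1_{\rm loc}$ to bounded solutions of

$$
\hat\psi_{ll}=\hat\psi-T(H-\nu),\qquad l\in\mathbb R .
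$$

The only such solution is the constant $T(H-\nu)$. At the center the same holds with the radial Laplacian. Since $V_sK=\hat\psi_l^2/16$, we conclude that $\psi\to T$ and $V_sK\to0$ at all these points. Moreover $V_sK$ is uniformly bounded, because $K\le\Delta+V$.

At the surface, $\nu$ varies on the scale $\ell\propto V_s^{-1/2}$, which dominates $a=O(1/V_s)$. The limit equation there is $\hat\psi_{ll}=\hat\psi-\epsilon(0^+)\mathbf 1_{l<0}$. Its unique bounded solution has $\hat\psi(0)=\epsilon(0^+)/2$. This proves the formula for $a(R_s)$. It also shows that the surface values $\nu=H-a(R_s)$ and $\nu=H-\zeta_s$ of the two stars differ by $o(1/V_s)$.

**Step 3: comparison.** By (21) and Step 2, for both the actual and the effective star, $V_s\delta P$ is nonincreasing and converges at continuity points to

$$
Q(\nu)=\left[\frac{T^2}{16}+\frac\varrho6(\epsilon+5p)\right]_{h=H-\nu}.
$$

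By (10), $\delta E=-\delta\dot P-\delta P-4K\dot r/r$, and the last term is absent for the effective star. Let $\tau_0>0$ be a continuity point of $Q$. On $[\tau_0,\nu_1]$, both measures $V_s\,\delta E\,d\nu$ then converge weakly to $-dQ-Q\,d\nu$.

Step 3 of Lemma 3 gives, for each of the two stars,

$$
z(\nu_1)-z_0(\nu_1)=\int_0^{\nu_1}\left(k_E\,\delta E+k_P\,\delta P\right)d\tau ,
$$

with kernels that are uniformly bounded by (15)–(17). On $[\tau_0,\nu_1]$, continuous dependence of the linearized flow shows that $k_E$ converges uniformly to a continuous function and that $k_P$ converges almost everywhere. The limits depend only on the limiting GR star.

The interval $[0,\tau_0]$ contributes at most $C\,[Q(0)-Q(\tau_0)+o(1)]/V_s$, with $C$ independent of $\tau_0$, and $Q$ is continuous at $0$. Letting $\tau_0\to0$, we find that the two stars differ at $\nu_1$ by $o(1/V_s)$.

Outside the fluid, $V_sE$ is bounded and tends to zero pointwise, and $|P|\le E$. So (12) gives $M=m(\nu_1)+o(1/V_s)$. Integrating (14) back from $\nu_1$ to the surface gives $R_s=R_{\rm eff}+o(1/V_s)$. ∎

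**Optimality.** For the bag model $\epsilon=3p+4B$ we have $p=B(e^{4h}-1)$. The maximization in (8) is then exact:

$$
p_{\rm eff}=\max\left\{0,\ Be^{4\zeta}-\frac B{1+B/V_s}\right\}.
$$

This is again a bag model, with bag constant $B/(1+B/V_s)$. In GR, the masses of bag model stars scale as $B^{-1/2}$ and have a maximum $M_{\max}^{\rm GR}$ [14]. Choosing $H$ at this maximum, we obtain stars with

$$
M=M_{\max}^{\rm GR}\left[1+\frac B{2V_s}+o(V_s^{-1})\right].
$$

Hence the order $1/V_s$ in Theorem 2 cannot be improved.

### G. Confrontation with Earlier Results and with the Constraints

We evaluate the bound on the range

$$
h_*\le1.5,\qquad\varrho\le20\,{\rm GeV\,fm^{-3}},\qquad M\ge0.2M_\odot,\qquad 2M\le R\le30\,{\rm km}. \tag{22}
$$

This range is generous. The highest tabulated point of the SLy equation of state [15] has $h\simeq1.0$ and $\epsilon+4p\simeq8.5\,{\rm GeV\,fm^{-3}}$.

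We use $1\,{\rm GeV\,fm^{-3}}=1.324\times10^{-3}\,{\rm km^{-2}}$, which in natural units is $7.68\times10^{-3}\,{\rm GeV}^4$. Equation (6) then gives

$$
25\chi\le\frac{(630\,{\rm GeV})^4}{V_s}. \tag{23}
$$

With the normalization (3), **the masses and radii agree with those of GR to a relative accuracy better than $10^{-52}$**. The bound is smaller still for the quadratic attractor. Even a one percent effect would require $V_s^{1/4}<2\,$TeV, whereas inflation gives $V_s^{1/4}\sim10^{16}\,$GeV.

The following table compares the reported maximum masses with those allowed by Theorem 2 in the range (22). The last column lists the published GR values.

| Equation of state | Reported for the attractors | Theorem 2 |
|---|---|---|
| SLy | $2.248$ and $2.286\,M_\odot$ [2] | $2.05\,M_\odot$ [15] |
| WFF1 | $2.342$ and $2.360\,M_\odot$ [2] | $2.13\,M_\odot$ [16] |
| MPA1 | above $2.5\,M_\odot$ [4] | $2.46\,M_\odot$ [16] |

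For the models of Section I, the reported configurations therefore cannot be solutions in the range (22) with the stated normalization.

We have not examined the codes, and cannot identify the cause of the discrepancy with certainty. One candidate is the value $16\pi V_s\simeq7.6\times10^{-12}$, which is obtained in Ref. [4] by setting $M_p=1/\sqrt{8\pi}$. That choice also sets $\hbar=1$, so the number is in inverse square Planck lengths. In units with $GM_\odot/c^2=1$, it must be multiplied by about $8\times10^{75}$.

It also follows that an equation of state passes the radius constraints [3] in an attractor model precisely when it does so in GR, up to the margin (23). These constraints therefore test nuclear matter only, and give no information on the attractor.

## Concluding Remarks

We have shown that in any scalar-tensor theory with a nonnegative potential, a static star can leave the rescaled GR mass-radius curve only through the variation of the conformal factor inside it, and we have bounded the displacement explicitly. For the attractors, a maximum principle bounds this variation by the ratio of the stellar density to the inflationary density.

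The similarity of the induced and quadratic $M-R$ graphs observed in Ref. [2] is thereby extended to the whole attractor family and to all monotone equations of state. The common graph, however, is that of GR to more than fifty digits. The leading correction is of order $1/V_s$, and it does not depend on the coupling function when $\Omega_\varphi(0)\ne0$.

Our results concern static, spherically symmetric stars with bounded enthalpy. We have not optimized the numerical constants, and the remainder in Theorem 3 is not explicit. Rotation, tidal deformability and dynamical stability are not treated here.

## References

[1] R. Kallosh, A. Linde and D. Roest, Phys. Rev. Lett. 112, 011303 (2014); arXiv:1407.4471.

[2] V. K. Oikonomou, arXiv:2303.06270.

[3] S. Altiparmak, C. Ecker and L. Rezzolla, Astrophys. J. Lett. 939, L34 (2022); G. Raaijmakers et al., Astrophys. J. Lett. 918, L29 (2021); A. Bauswein et al., Astrophys. J. Lett. 850, L34 (2017).

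[4] S. D. Odintsov and V. K. Oikonomou, arXiv:2305.05515.

[5] J. Khoury and A. Weltman, Phys. Rev. D 69, 044026 (2004); E. Babichev and D. Langlois, arXiv:0911.1297.

[6] A. Cooney, S. DeDeo and D. Psaltis, Phys. Rev. D 82, 064033 (2010); A. S. Arapoğlu, C. Deliduman and K. Y. Ekşi, JCAP 07 (2011) 020.

[7] S. Arapoğlu, S. Çıkıntoğlu and K. Y. Ekşi, arXiv:1604.02328.

[8] S. S. Yazadjiev, D. D. Doneva, K. D. Kokkotas and K. V. Staykov, JCAP 06 (2014) 003; A. Füzfa, M. Rinaldi and S. Schlögel, Phys. Rev. Lett. 111, 121103 (2013).

[9] P. G. LeFloch and Y. Ma, Mém. Soc. Math. Fr. 150 (2017).

[10] L. Lindblom, Astrophys. J. 398, 569 (1992).

[11] D. Sudarsky, Class. Quantum Grav. 12, 579 (1995); J. D. Bekenstein, Phys. Rev. D 51, R6608 (1995).

[12] V. M. Alekseev, Vestnik Moskov. Univ. Ser. I Mat. Mekh., no. 2, 28 (1961).

[13] A. D. Rendall and B. G. Schmidt, Class. Quantum Grav. 8, 985 (1991); T. W. Baumgarte and A. D. Rendall, Class. Quantum Grav. 10, 327 (1993).

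[14] E. Witten, Phys. Rev. D 30, 272 (1984).

[15] F. Douchin and P. Haensel, Astron. Astrophys. 380, 151 (2001).

[16] J. S. Read, B. D. Lackey, B. J. Owen and J. L. Friedman, Phys. Rev. D 79, 124032 (2009).
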